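\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\bE{\mathbf E}
\def\bQ{\mathbf Q}
\renewcommand{\d}{\mathrm d}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}

\title{Diffusive limits for the ``true'' self-avoiding walk and the
self-repellent Brownian polymer in $d\ge3$:\\ a proof by Gaussian interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{``true'' self-avoiding walk} (TSAW) and the \emph{self-repellent
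Brownian polymer} (SRBP) are random motions driven away from the places where
they have spent time. Horv\'ath, T\'oth and Vet\H o proved that in $d\ge3$, with
a stationary initial profile, both are diffusive, and that the polymer and a
class of the walks satisfy the central limit theorem. Their proof goes through
Fock space and the graded sector condition.

We give a short proof of these results, for both models at once, which uses
neither tool. Its central step is an identity obtained from one integration by
parts over two independent copies of the environment. The proof also gives
convergence on path space. For the walk, it removes the restrictions on the
degree and the leading coefficient of the rate function in the central limit
theorem, and the analyticity assumption in the diffusive bounds.
\end{abstract}

\section{Introduction and background}

This paper reproves Theorems 1 and 2 of Horv\'ath, T\'oth and Vet\H o
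\cite{HTV}, which concern a self-repelling walk on $\Z^d$ and a self-repelling
diffusion in $\R^d$. We introduce the two models separately and then treat them
in a common notation.

The results are stated in Section \ref{s:setup}. Section \ref{s:ops} introduces
the operators and proves stationarity. Section \ref{s:mart} reduces the central
limit theorem (CLT) to an approximation property of the drift. The diffusive
bounds are proved in Section \ref{s:bounds} and the approximation property in
Section \ref{s:check}. A reader who knows \cite{HTV} will find the main new
argument in Lemma \ref{l:key}.

\subsection{TSAW}

Let $w:\R\to(0,\infty)$ be smooth. Write $w=\gamma+s+r$, where $\gamma:=\inf w$,
$s$ is even and $r$ is odd. Note that $|r|\le s$. We assume throughout that, for
some $c,\varepsilon>0$ and $C<\infty$,
\begin{equation}\label{hyp}
\gamma>0,\qquad r'(u)\ge c,\qquad s(u)\le Ce^{(c-\varepsilon)u^2/2}.
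\end{equation}
The walk $X(t)$ starts at $0\in\Z^d$. It jumps from $x$ to a neighbour $y$ at
rate $w(\ell(t,x)-\ell(t,y))$, where
\[
\ell(t,x):=\omega(x)+|\{u\in[0,t]:X(u)=x\}|
\]
is its local time added to an initial profile $\omega$.

The model goes back to Amit, Parisi and Peliti \cite{APP}. The predicted order
of $X(t)$ is $t^{2/3}$ in $d=1$, $t^{1/2}$ with a logarithmic correction in
$d=2$, and $t^{1/2}$, with a Gaussian limit, in $d\ge3$. For $d=1$ see
\cite{T95,TW}. From now on $d\ge3$.

\subsection{SRBP}

Let $V$ be a spherically symmetric Schwartz function on $\R^d$ with
\[
\widehat V(p):=(2\pi)^{-d/2}\int e^{ip\cdot x}V(x)\,\d x\ge0 .
\]
Given a smooth initial profile $\omega$ and a standard Brownian motion $B$, the
polymer is the solution, with $X(0)=0$, of
\[
\d X(t)=\d B(t)-\Big(\grad\omega(X(t))+\int_0^t\grad V(X(t)-X(u))\,\d u\Big)\d t .
\]
Equations of this kind were introduced in \cite{NRW,DR}, and the predictions are
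the same as for the walk. See \cite{T18} for a survey and \cite{CG} for weak
coupling in $d=2$.

\subsection{Earlier proofs and the present one}

The CLT in \cite{HTV} has three layers. The generator of the environment process
is expanded in creation and annihilation operators. A sharpened form of the
graded sector condition of \cite{SVY} turns bounds on its blocks into bounds on
its resolvent. These are fed into the non-reversible version of the theorem of
Kipnis and Varadhan \cite{KV}.

The closest later work is the \emph{relaxed sector condition} of the same
authors \cite{RSC}, since applied to walks in divergence-free drift fields
\cite{KT,T25}. It shortens the second layer and keeps the other two. Its graded
form requires the symmetric part of the generator to preserve each Wiener chaos.
This holds for the polymer but fails for the walk.

We replace all three layers. We show directly that the drift is a limit, in the
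$H_{-1}$ norm, of images of test functions under the generator. To do so, we
take a vector orthogonal to these images and test it against a regularization of
itself. This pattern appears in the proof of Proposition 1 of \cite{RSC}, where
the regularization is a truncation of the chaos expansion. We use the
Ornstein--Uhlenbeck semigroup instead. Because it is a Markov operator, Jensen's
inequality handles the unbounded jump rates. The antisymmetric part of the
generator is handled by the identity \eqref{identity}.

Regularizing and then estimating a commutator is the method of DiPerna and Lions
\cite{DL}. Ambrosio and Figalli \cite{AF} carried it out for transport equations
on Wiener space, with the Ornstein--Uhlenbeck semigroup and rotations of two
Gaussian copies, and we borrow this device. From \cite{HTV} come the stationary
measures, the time reversal symmetry, the orthogonality behind the lower bounds,
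and the idea of using the Brascamp--Lieb inequality. No result proved in
\cite{HTV} or \cite{RSC} is assumed.

\section{Formal setup and results}\label{s:setup}

Let $\tau_x\omega:=\omega(x+\cdot)$, and for the walk let $V$ be the indicator
of the origin. In both models the environment seen from the particle is the
Markov process
\begin{equation}\label{eta}
\eta(t):=\tau_{X(t)}(\omega+h_t),\qquad h_t:=\int_0^tV(\cdot-X(u))\,\d u .
\end{equation}
The profile $\omega$ is sampled from a measure $\pi$ specified below. We write
$\av{\cdot}$ for the $\pi$-average, $\bE_\omega$ for expectation given $\omega$,
and $\bE$ for the full expectation.

We say that the \emph{invariance principle holds with covariance $\Sigma$} if
$t^{-1}\bE X_k(t)X_l(t)\to\Sigma_{kl}$ as $t\to\infty$, and
\begin{equation}\label{IP}
\lim_{N\to\infty}\int\Big|\bE_\omega\Phi\big(N^{-1/2}X(N\cdot)\big)
-\bE\Phi\big(\Sigma^{1/2}B\big)\Big|\,\d\pi(\omega)=0
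\end{equation}
for every $T$ and every bounded measurable $\Phi$ on $D([0,T],\R^d)$ that is
Lipschitz in the uniform norm. This includes convergence of the finite
dimensional distributions, both in $\pi$-probability and after averaging over
$\omega$.

\subsection{TSAW}

Let $\Omega:=\R^{\Z^d}$ and $\omega_{xy}:=\omega(x)-\omega(y)$. Let $\pi$ be the
centred, shift invariant Gibbs measure with formal density $e^{-H}$, where
\[
H(\omega):=2\sum_{xy}R(\omega_{xy}),\qquad R(u):=\int_0^ur(v)\,\d v,
\]
and each edge $xy$ is counted once. Like \cite{HTV}, we take this measure from
the theory of gradient fields, see \cite{F}. It exists in $d\ge3$ as a weak
limit of centred finite volume measures, it is ergodic under the shifts, and it
is invariant under $\omega\mapsto-\omega$. For $r(u)=u$ it is Gaussian.

The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} states that, for a
probability density proportional to $e^{-H}$ on $\R^n$ with positive definite
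Hessian $H''$, the variance of a $C^1$ function $F$ is at most the mean of
$\grad F\cdot(H'')^{-1}\grad F$. Here $v\cdot H''v=2\sum r'(\omega_{xy})v_{xy}^2$.
Hence, for $F$ a $C_b^1$ function of finitely many increments and for $t\in\R$,
\begin{equation}\label{BL}
\Var F\le\frac12\sum_{xy}\av{\frac{(\partial F/\partial\omega_{xy})^2}{r'(\omega_{xy})}},
\qquad
\av{e^{t\omega_{xy}}}\le e^{t^2/(4c)} .
\end{equation}
The first bound follows by Cauchy--Schwarz. The second holds because a linear
tilt does not change $H''$, so that $\omega_{xy}$ has variance at most $1/(2c)$
under every tilt. Both pass from finite volume to $\pi$. By \eqref{hyp} and the
second bound, $s(\omega_{xy})$ and $r(\omega_{xy})$ are in $L^2(\pi)$.

\begin{proposition}\label{p:walk}
For the walk, $\eta$ is a stationary ergodic process when $\omega$ has law $\pi$.
\end{proposition}

\begin{theorem}\label{t:walk}
Assume \eqref{hyp}.
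\begin{enumerate}
\item[(1)] There is $C<\infty$ such that, for all $t>0$ and all unit vectors
$a\in\R^d$,
\[
2\gamma t\le\bE(a\cdot X(t))^2\le Ct .
\]
\item[(2)] If $r(u)=u$ and $s$ is a polynomial, then the invariance principle
holds with a non-degenerate covariance.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) In \cite{HTV}, part (1) also requires $r$ to be entire, with a bound on its
Taylor coefficients. Part (2) requires $s(u)=s_4u^4+s_2u^2+s_0$ with
$s_4/\gamma$ small. As there, no CLT is claimed for non-linear $r$.

(2) The factor $2$ in $H$ is absent from the specification displayed in the
arXiv version of \cite{HTV}. It is needed for stationarity, and it agrees with
the integration by parts formula used there.
\end{remarks}

\subsection{SRBP}

Let $\Omega$ be the space of smooth functions on $\R^d$ all of whose derivatives
grow at most linearly. Let $\pi$ be the centred Gaussian measure on $\Omega$ with
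\[
\av{\omega(0)\omega(x)}=\Gamma(x):=(2\pi)^{-d/2}\int e^{ip\cdot x}|p|^{-2}\widehat V(p)\,\d p,
\qquad\text{so that}\quad-\Delta\Gamma=V .
\]
It is ergodic under the shifts because $\Gamma$ vanishes at infinity.

\begin{proposition}\label{p:poly}
For the polymer, $\eta$ is a stationary ergodic process when $\omega$ has law $\pi$.
\end{proposition}

\begin{theorem}\label{t:poly}
The invariance principle holds with covariance $\sigma^2I$, where
\[
1\le\sigma^2\le1+\rho^2,\qquad\rho^2:=d^{-1}\int|p|^{-2}\widehat V(p)\,\d p<\infty .
\]
\end{theorem}

\section{Spaces and operators}\label{s:ops}

\subsection{The generator}

We work in the real space $L^2(\pi)$, with inner product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. The space $\cC$ of \emph{test functions} consists of the functions
$F(\omega(x_1),\dots,\omega(x_n))$ with $F$ and all its derivatives bounded. Put
\[
T_xf:=f\circ\tau_x,\qquad\cD f(\omega):=\partial_tf(\omega+tV)|_{t=0}.
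\]
The remaining notation depends on the model. All sums over $e$ run over $\cU$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&\text{TSAW}&\text{SRBP}\\ \hline
\cU&\{\pm e_1,\dots,\pm e_d\}&\{e_1,\dots,e_d\}\\
\nabla_ef&T_ef-f&\partial_tT_{te}f|_{t=0}\\
b_e(\omega)&r(\omega(0)-\omega(e))&-\partial_e\omega(0)\\
\kappa_e(\omega)&\gamma+s(\omega(0)-\omega(e))&1\\
w_e&\kappa_e+b_e&1\\
Sf&-\sum_e\kappa_e\nabla_ef&-\frac12\sum_e\nabla_e^2f\\
W&2\sum_eb_e&-\Delta\omega(0)\\
\varphi&\sum_ew_e\,e&\sum_eb_e\,e
\end{array}
\]
Under $\omega\mapsto-\omega$, the function $\kappa_e$ is even, while $b_e$ and
$W$ are odd. The drift of $X$ is $\varphi(\eta(t))$, and the generator of $\eta$
acts on $\cC$ as
\[
G:=-S+A,\qquad A:=\sum_eb_e\nabla_e+\cD .
\]
We never need the closures of these operators. For $f,g\in\cC$ we have
\begin{gather}
(f,Sg)=\cE(f,g):=\frac12\sum_e\av{\kappa_e\nabla_ef\,\nabla_eg},\label{form}\\
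\sum_e\av{b_e(f\nabla_eg+g\nabla_ef)}=-\av{Wfg},\qquad
\av{\cD f}=\av{Wf}.\label{ibp}
\end{gather}
The first two identities use only shift invariance. On the lattice, apply $T_e$
to the term indexed by $-e$, and use $T_e\kappa_{-e}=\kappa_e$ and
$T_eb_{-e}=-b_e$. In the continuum, $\nabla_e$ is a derivation whose values have
mean zero, and $\sum_e\nabla_eb_e=W$. The third identity is integration by parts
in the direction $V$: on the lattice $W=\partial H/\partial\omega(0)$, and in the
continuum $\av{W\omega(y)}=V(y)$. Applying it to $fg$ and adding the second, we
get
\begin{equation}\label{skew}
(f,Ag)=-(g,Af).
\end{equation}

Put $\|f\|_1:=\cE(f,f)^{1/2}$. Since $\kappa_e$ is bounded below,
$\|\nabla_ef\|\le C\|f\|_1$. For $g\in L^2(\pi)$, let $\|g\|_{-1}\in[0,\infty]$
be the least constant $K$ such that $|(g,f)|\le K\|f\|_1$ for all $f\in\cC$.

\subsection{Time reversal and stationarity}

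Fix $T$. On pairs consisting of a profile and a path on $[0,T]$, define
\[
\Theta_T(\omega,X):=\big(-\eta(T),\ X(T-\cdot)-X(T)\big),
\]
with reversed paths taken right-continuous. By \eqref{eta}, this map replaces
$\eta(t)$ by $-\eta(T-t)$ outside the jump times. The next lemma is the Yaglom
reversibility observed in \cite{HTV}. We prove it on path space, which avoids
questions about the domain of $G$.

\begin{lemma}\label{l:rev}
There is no explosion, and $\Theta_T$ preserves the law of $(\omega,X)$. In
particular, $\eta$ is stationary.
\end{lemma}

\begin{proof}
Put $J:=\int_0^TW(\eta(t))\,\d t$. For a fixed path $X$ and measurable $F\ge0$,
\[
\av{F(\omega+h_T)\,e^{-J}}=\av{F}.
\]
On the lattice this is the Gibbs property, since $J=H(\omega+h_T)-H(\omega)$. In
the continuum it is the Cameron--Martin formula. Indeed, the Gaussian variable
$Z:=\int_0^TW(\tau_{X(t)}\omega)\,\d t$ satisfies $\av{Z\omega(y)}=h_T(y)$, and
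\[
J-Z=-\int_0^T\!\!\int_0^t\Delta V(X(t)-X(u))\,\d u\,\d t=\tfrac12\av{Z^2}.
\]
Let $\bQ$ be the law of the walk with all rates equal to $1$, respectively of
Brownian motion. It is invariant under reversal, and $\pi$ is invariant under
shifts and change of sign. Hence, for $F\ge0$,
\begin{equation}\label{jac}
\iint(F\circ\Theta_T)\,e^{-J}\,\d\pi\,\d\bQ=\iint F\,\d\pi\,\d\bQ .
\end{equation}

On the event of no explosion by time $T$, the law of $(\omega,X)$ has density
$Le^{-J/2}$ with respect to $\pi\otimes\bQ$. For the walk,
\[
L=\exp\Big\{2dT-\int_0^T\sum_e\kappa_e(\eta(t))\,\d t\Big\}
\prod_{\text{jump times }t}w_{X(t)-X(t-)}(\eta(t-)).
\]
For the polymer, Girsanov's formula, together with It\^o's formula for the value
$\eta(t,0)$ of $\eta(t)$ at the origin, gives
\[
L=\exp\Big\{\eta(0,0)-\eta(T,0)+V(0)T-\frac12\int_0^T|\varphi(\eta(t))|^2\,\d t\Big\}.
\]
In both cases $L\circ\Theta_T=L$ and $J\circ\Theta_T=-J$. For the walk this uses
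$w_{-e}(-\tau_e\omega)=w_e(\omega)$, which says that a reversed jump has the same
rate as the original one. Replacing $F$ by $FLe^{-J/2}$ in \eqref{jac} shows that
$\Theta_T$ preserves $Le^{-J/2}\,\d\pi\,\d\bQ$.

The polymer does not explode, since its drift grows at most linearly. For the
walk, we have just shown that the law of $\eta(t)$, restricted to no explosion by
time $t$, is dominated by $\pi$. So the expected number of jumps by time $T$ is
at most $T\sum_e\av{w_e}<\infty$.
\end{proof}

\section{Additive functionals and martingale approximation}\label{s:mart}

For $a\in\R^d$ and $f\in\cC$, It\^o's formula shows that
\begin{equation}\label{mart}
M^{a,f}(t):=a\cdot X(t)+f(\eta(t))-f(\eta(0))-\int_0^t(a\cdot\varphi+Gf)(\eta(u))\,\d u
\end{equation}
is a martingale with bounded jumps and with predictable quadratic variation
\[
\int_0^t\sum_e\big(w_e\,(a\cdot e+\nabla_ef)^2\big)(\eta(u))\,\d u .
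\]
In particular $\bE M^{0,f}(t)^2=2t\|f\|_1^2$, since on the lattice the terms with
$b_e$ and $b_{-e}$ cancel in the mean.

\begin{lemma}\label{l:var}
Let $g\in L^2(\pi)$ and $I_g(t):=\int_0^tg(\eta(u))\,\d u$. Then
\[
\bE I_g(T)^2\le2T\|g\|_{-1}^2,\qquad
\bE\sup_{t\le T}I_g(t)^2\le13\,T\|g\|_{-1}^2 .
\]
\end{lemma}

\begin{proof}
Let $f\in\cC$ and $\check f(\omega):=f(-\omega)$. Then
$(G\check f)(-\omega)=-(S+A)f(\omega)$. So, with
$M^*:=M^{0,\check f}\circ\Theta_T$, we have outside the jump times
\[
2I_{Sf}(t)=M^{0,f}(t)+M^*(T)-M^*(T-t).
\]
By Lemma \ref{l:rev}, $M^*$ is a martingale in its own filtration, with
$\bE M^*(T)^2=2T\|f\|_1^2$. The triangle inequality and Doob's inequality give
both bounds for $g=Sf$, with $\|f\|_1$ in place of $\|g\|_{-1}$.

Next, $(\lambda+S)\cC$ is dense in $L^2(\pi)$ for $\lambda>0$. To see this, let
$k$ be orthogonal to it. On the lattice, \eqref{form} remains valid when one
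function is in $L^2$ and the other is bounded. Hence $\lambda k+Sk=0$ in $L^1$,
and testing against $\sgn k$ gives $\lambda\av{|k|}=-\cE(k,\sgn k)\le0$. In the
continuum, for $f\in\cC$, the function $v(x):=(k,T_xf)$ is a bounded solution of
$\Delta v=2\lambda v$ on $\R^d$, so it vanishes. In both cases $k=0$.

Now let $K:=\|g\|_{-1}<\infty$, and choose $f_\lambda\in\cC$ with
$\|(\lambda+S)f_\lambda-g\|\le\lambda$. Then
\[
\lambda\|f_\lambda\|^2+\|f_\lambda\|_1^2\le K\|f_\lambda\|_1+\lambda\|f_\lambda\|,
\quad\text{whence}\quad
\lambda\|f_\lambda\|^2+\|f_\lambda\|_1^2\le K^2+\lambda .
\]
Thus $Sf_\lambda\to g$ in $L^2(\pi)$ as $\lambda\to0$, and the bounds for
$Sf_\lambda$ pass to the limit.
\end{proof}

\begin{proof}[Proof of Propositions \ref{p:walk} and \ref{p:poly}]
Only ergodicity remains. If $g=T_xF-F$ with $F\in L^2(\pi)$, then
$|(g,f)|\le\|F\|\,\|T_{-x}f-f\|\le C_x\|F\|\,\|f\|_1$. So $I_g(T)/T\to0$ in $L^2$
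by Lemma \ref{l:var}. Since the shifts are ergodic, such $g$ span a dense
subspace of the centred functions. Hence $I_g(T)/T\to\av g$ for all
$g\in L^2(\pi)$. For a stationary Markov process, this is ergodicity.
\end{proof}

\begin{proposition}\label{p:clt}
The invariance principle holds, with some covariance, provided that
\begin{equation}\label{approx}
\inf_{f\in\cC}\|\varphi_l+Gf\|_{-1}=0,\qquad l=1,\dots,d .
\end{equation}
\end{proposition}

\begin{proof}
Given $\delta>0$, choose $f_l\in\cC$ with $\|\varphi_l+Gf_l\|_{-1}\le\delta$. Let
$M_\delta:=(M^{e_l,f_l})_{l\le d}$, and let $t\Sigma_\delta$ be the covariance of
$M_\delta(t)$. Since the $f_l$ are bounded, \eqref{mart} and Lemma \ref{l:var}
give
\begin{equation}\label{close}
\limsup_{T\to\infty}T^{-1}\bE\sup_{t\le T}|X(t)-M_\delta(t)|^2\le13\,d\,\delta^2 .
\end{equation}
So, for a unit vector $a$, all limit points of
$(T^{-1}\bE(a\cdot X(T))^2)^{1/2}$ lie within $\sqrt{13d}\,\delta$ of
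$(a\cdot\Sigma_\delta a)^{1/2}$. As $\delta$ is arbitrary, the limiting
covariance $\Sigma$ exists, and $\Sigma_\delta\to\Sigma$.

The martingale CLT \cite[Theorem 7.1.4]{EK} implies the following. If a
martingale has bounded jumps and a continuous predictable covariation matrix
which is almost surely $t\Sigma_\delta+o(t)$, then its diffusive rescalings
converge in law to $\Sigma_\delta^{1/2}B$. By the ergodic theorem this applies to
$M_\delta$, given $\omega$, for $\pi$-almost every $\omega$. Together with
\eqref{close}, letting $\delta\to0$ proves \eqref{IP}.
\end{proof}

\begin{remark}
The arguments of this section are standard. Lemma \ref{l:var} is a form of the
Kipnis--Varadhan inequality \cite{KV,SVY,KLO}, proved with the forward and
backward martingales of Lyons and Zheng \cite{LZ}. Condition \eqref{approx} is a
fluctuation-dissipation relation in the sense of Landim and Yau \cite{LY}.
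\end{remark}

\section{Diffusive bounds}\label{s:bounds}

\subsection{Lower bounds}

For the polymer let $Y:=B$ and $m:=1$. For the walk let $m:=2\gamma$, and let
$Y$ start at $0$ and jump by $\gamma e/w_e(\eta(t-))$ whenever $X$ jumps by $e$.
This is a martingale because $\sum_ee=0$. In both models, for a unit vector $a$,
\[
\bE(a\cdot Y(T))^2\le mT,\qquad\bE\big[a\cdot Y(T)\,M^{a,0}(T)\big]=mT .
\]
Moreover $Y(t)\circ\Theta_t=-Y(t)$. For the walk this holds because reversed
jumps keep their rates. For the polymer it holds because $B=X-I_\varphi$ and
$\varphi$ is odd. By Lemma \ref{l:rev}, for $g\in L^2(\pi)$ and $t\le T$,
\begin{equation}\label{orth}
\bE\big[Y(T)g(\eta(t))\big]=\bE\big[Y(t)g(\eta(t))\big]
=-\bE\big[Y(t)g(-\eta(0))\big]=0 .
\end{equation}
Since $a\cdot X=M^{a,0}+I_{a\cdot\varphi}$, it follows that
$\bE[(a\cdot Y(T))(a\cdot X(T))]=mT$. By Cauchy--Schwarz,
\begin{equation}\label{lower}
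\bE(a\cdot X(T))^2\ge mT .
\end{equation}

\subsection{Upper bounds}

The spectral measure $\mu_Z$ of $Z\in L^2$ is defined by
$\av{Z\,T_xZ}=\int e^{ip\cdot x}\,\d\mu_Z(p)$, where $p$ ranges over the torus
$[-\pi,\pi]^d$, respectively over $\R^d$. For a test function $F$, the spectral
theorem for the shifts and Cauchy--Schwarz give
\begin{equation}\label{spec}
\av{ZF}^2\le\int|p|^{-2}\,\d\mu_Z\int|p|^2\,\d\mu_F ,
\end{equation}
provided that the first integral is finite. The second integral equals
$\sum_e\|\nabla_eF\|^2$ in the continuum, and is at most twice this sum on the
lattice. Split the first integral at $|p|=1$. Since $|p|^{-2}$ is locally
integrable in $d\ge3$, we obtain
\begin{equation}\label{IR}
\mu_Z\le K\,\d p\quad\Longrightarrow\quad
\av{ZF}^2\le C_d\,(K+\|Z\|^2)\sum_e\|\nabla_eF\|^2 .
\end{equation}

\begin{lemma}\label{l:dens}
There is $K<\infty$ such that $\mu_{b_e}\le K\,\d p$ for all $e\in\cU$.
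\end{lemma}

\begin{proof}
For the polymer, the density is $(2\pi)^{-d/2}(p\cdot e)^2|p|^{-2}\widehat V(p)$,
which is bounded.

For the walk, let $\chi$ be smooth and odd, with $0\le\chi'\le1$ and $\chi'$
compactly supported. Then $\chi(b_e)$ is a centred test function. For finitely
supported $\alpha:\Z^d\to\R$, \eqref{BL} gives
\[
\Big\|\sum_x\alpha_xT_x\chi(b_e)\Big\|^2
\le\frac12\av{\chi'(b_e)^2\,r'(\omega_{0e})}\sum_x\alpha_x^2 .
\]
By \eqref{ibp}, the average on the right is at most
$\av{\cD\chi(b_e)}=\av{W\chi(b_e)}\le\|W\|\,\|b_e\|$. Let $\chi$ tend to the
identity. Treating real and imaginary parts of the coefficients separately, we
get $\int|q|^2\,\d\mu_{b_e}\le K\int|q|^2\,\d p$ for all trigonometric
polynomials $q$. The claim follows, since every non-negative continuous function
on the torus is a uniform limit of functions $|q|^2$.
\end{proof}

By \eqref{IR} and Lemma \ref{l:dens}, $\|b_e\|_{-1}<\infty$. On the lattice we
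also have
\[
|(\kappa_e-\kappa_{-e},f)|=|\av{\kappa_e\nabla_ef}|\le(2\av{\kappa_e})^{1/2}\|f\|_1 .
\]
Hence, in both models,
\begin{equation}\label{H-1}
\|\varphi_l\|_{-1}<\infty,\qquad l=1,\dots,d .
\end{equation}
Lemma \ref{l:var}, applied to $a\cdot X=M^{a,0}+I_{a\cdot\varphi}$, gives
$\bE(a\cdot X(t))^2\le Ct$. With \eqref{lower}, this proves Theorem
\ref{t:walk}(1).

For the polymer, \eqref{spec} gives
$\sum_l\|\varphi_l\|_{-1}^2\le2(2\pi)^{-d/2}d\rho^2$. By \eqref{orth} and Lemma
\ref{l:var},
\begin{equation}\label{upper}
\frac{\bE|X(T)|^2}{dT}=1+\frac{\bE|I_\varphi(T)|^2}{dT}
\le1+4(2\pi)^{-d/2}\rho^2\le1+\rho^2 .
\end{equation}

\section{Checking the approximation condition}\label{s:check}

We now consider the polymer, or the walk with $r(u)=u$ and polynomial $s$. In
both cases \emph{$\pi$ is Gaussian and $b_e$ is linear in $\omega$}.

Let $\omega,\omega'$ be independent with law $\pi$. Averages now refer to
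$\pi\otimes\pi$, and the shifts and the $\nabla_e$ act on both fields
simultaneously. For $0<\theta<1$ put
\[
\omega_\theta:=\omega\cos\theta+\omega'\sin\theta,\qquad
\omega'_\theta:=\omega\sin\theta-\omega'\cos\theta .
\]
The reflection $(\omega,\omega')\mapsto(\omega_\theta,\omega'_\theta)$ is an
involution. It preserves $\pi\otimes\pi$ and commutes with the shifts. Therefore
the Ornstein--Uhlenbeck operator
\[
P_\theta f(\omega):=\int f(\omega_\theta)\,\d\pi(\omega')
\]
is symmetric on $L^2(\pi)$ and commutes with $\nabla_e$. It maps $\cC$ into
$\cC$. The constants $C$ below do not depend on $\theta$.

\begin{lemma}\label{l:OU}
For $f\in\cC$ we have $\|P_\theta f\|_1\le C\|f\|_1$, and
$\|P_\theta f-f\|_1\to0$ as $\theta\to0$.
\end{lemma}

\begin{proof}
We have $P_\theta\kappa_e\le C\kappa_e$. For the polymer this is trivial. For
the walk, the positive polynomial $\gamma+s(u)$ is comparable to $1+|u|^n$, where
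$n$ is its degree, and so
\[
P_\theta\kappa_e\le C\big(1+|\omega_{0e}|^n+\av{|\omega'_{0e}|^n}\big)\le C\kappa_e .
\]
By Jensen's inequality and the symmetry of $P_\theta$,
\[
\av{\kappa_e(P_\theta\nabla_ef)^2}\le\av{(P_\theta\kappa_e)(\nabla_ef)^2}
\le C\av{\kappa_e(\nabla_ef)^2}.
\]
The second claim follows from $\nabla_ef(\omega_\theta)\to\nabla_ef(\omega)$ by
dominated convergence.
\end{proof}

\begin{lemma}\label{l:key}
For $f,g\in\cC$,
\[
|(P_\theta f,Ag)|\le C\theta^{-1}\|f\|_1\|g\|_1,\qquad
|(P_\theta f,Af)|\le C\theta\,\|f\|_1^2 .
\]
\end{lemma}

\begin{proof}
Put
\[
\beta(f,g):=\sum_e\av{b_e(\omega')\,\nabla_ef(\omega)\,g(\omega_\theta)}.
\]
Both bounds follow at once from
\begin{gather}
\sin\theta\,(P_\theta f,Ag)=\cos\theta\,\beta(g,f)-\beta(f,g),\label{identity}\\
|\beta(f,g)|\le C\|f\|_1\|g\|_1 .\label{beta}
\end{gather}

To prove \eqref{identity}, let $A':=\sum_eb_e(\omega')\nabla_e+\cD'$, where
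$\cD'$ differentiates in the direction $V$ in the variable $\omega'$ only. This
operator is antisymmetric on test functions of $(\omega,\omega')$, by the proof
of \eqref{skew}. Indeed, the first identity in \eqref{ibp} needs only shift
invariance, and the second can be applied in $\omega'$ with $\omega$ fixed.
Since $\cD'$ annihilates $f(\omega)$, antisymmetry gives
\[
\av{f(\omega)\,A'[g(\omega_\theta)]}=-\beta(f,g).
\]
On the other hand, $\cD'[g(\omega_\theta)]=\sin\theta\,(\cD g)(\omega_\theta)$,
and linearity gives
$b_e(\omega')=\sin\theta\,b_e(\omega_\theta)-\cos\theta\,b_e(\omega'_\theta)$.
Thus
\[
A'[g(\omega_\theta)]=\sin\theta\,(Ag)(\omega_\theta)
-\cos\theta\sum_eb_e(\omega'_\theta)\,(\nabla_eg)(\omega_\theta).
\]
Multiply by $f(\omega)$, average, and change variables by the reflection. The
right side becomes $\sin\theta\,(P_\theta f,Ag)-\cos\theta\,\beta(g,f)$, which
proves \eqref{identity}.

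To prove \eqref{beta}, let $Z:=b_e(\omega')\nabla_ef(\omega)$. By independence,
$\av{Z\,T_xZ}$ is the product of the corresponding averages for the two factors.
So $\mu_Z=\mu_{b_e}*\mu_{\nabla_ef}$, and by Lemma \ref{l:dens},
\[
\mu_Z\le K\|\nabla_ef\|^2\,\d p,\qquad\|Z\|=\|b_e\|\,\|\nabla_ef\| .
\]
The proof of \eqref{IR} is unchanged on the product space. Apply it with
$F:=g(\omega_\theta)$, whose gradients have the same norms as those of $g$, and
sum over $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:walk}(2) and Theorem \ref{t:poly}]
Let $\cH_1$ be the Hilbert space obtained by completing $\cC$, modulo null
vectors, in $\|\cdot\|_1$. A function $g$ with $\|g\|_{-1}<\infty$ defines an
element of the dual space $\cH_1^*$, of norm $\|g\|_{-1}$. By Lemma \ref{l:OU},
the $P_\theta$ extend to uniformly bounded operators on $\cH_1$, which converge
strongly to the identity as $\theta\to0$. For $f,g\in\cC$, \eqref{form} and
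\eqref{skew} give
\[
Q_\theta(f,g):=-(GP_\theta f,g)=\cE(P_\theta f,g)+(P_\theta f,Ag).
\]
By the first bound of Lemma \ref{l:key}, $Q_\theta$ extends to a bounded bilinear
form on $\cH_1$. In particular $GP_\theta f\in\cH_1^*$ for $f\in\cC$.

Suppose that $h\in\cH_1$ is annihilated by $GP_\theta f$ for all $f\in\cC$ and
all $\theta$. Then $Q_\theta(f,h)=0$ for $f\in\cC$, so $Q_\theta(h,h)=0$ by
continuity. The second bound of Lemma \ref{l:key} also extends by continuity, and
yields
\[
|\cE(P_\theta h,h)|\le C\theta\,\|h\|_1^2 .
\]
Letting $\theta\to0$, we get $h=0$. Hence the functions $GP_\theta f$ span a
dense subspace of $\cH_1^*$. Their span lies in $G\cC$, and
$\varphi_l\in\cH_1^*$ by \eqref{H-1}. This proves \eqref{approx}.

Proposition \ref{p:clt} now gives the invariance principle, and the covariance
is non-degenerate by \eqref{lower}. The law of the polymer is rotation invariant,
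so its covariance is of the form $\sigma^2I$. Finally, $1\le\sigma^2\le1+\rho^2$
by \eqref{lower} and \eqref{upper}.
\end{proof}

\end{document}
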